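\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Normalized peak solutions: a short proof]
{A short proof of existence and local uniqueness of normalized peak solutions for a Schr\"odinger-Newton system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger-Newton system with prescribed mass and strong attraction, for a trapping potential $P$ which is critical along a surface $\Gamma$. Guo, Luo, Wang and Yang located the single-peak solutions concentrating on $\Gamma$ and proved their existence and local uniqueness.

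We derive these three results from one fact. After the direction transverse to $\Gamma$ is stretched, the gradient of the reduced energy converges in $C^1$ to the gradient of an explicit function of three variables. The proof needs no Pohozaev identity, no blow-up analysis of the difference of two solutions, and no expansion of the Lagrange multiplier or of the peak.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the Schr\"odinger-Newton system
\[
-\Delta u+P(x)u=a\psi u+\mu u,\qquad -\Delta\psi=\frac{u^2}{2}\qquad\text{in }\R^3,
\]
where $u$ has unit mass, $P$ is a trapping potential, the attraction $a$ is large, and the chemical potential $\mu$ is unknown. Writing $\Phi[f]=\frac1{8\pi}|x|^{-1}*f$ and eliminating $\psi$, we look for distributional solutions $(u,\mu)\in H^1(\R^3)\times\R$ of
\begin{equation}\label{main}
-\Delta u+P(x)u=a\,\Phi[u^2]u+\mu u,\qquad \int_{\R^3}u^2=1 .
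\end{equation}

The system models a polaron and, following Penrose \cite{Pen}, self-gravitating quantum matter. Lieb \cite{Lieb} showed that the limit equation
\begin{equation}\label{U}
-\Delta U+U=\Phi[U^2]U,\qquad U\in H^1(\R^3),
\end{equation}
has a unique positive radial solution $U$. Its non-degeneracy is proved in \cite{Len,WW}. We put $a_*=\int_{\R^3}U^2$. Without the mass constraint, peak solutions were constructed by Wei and Winter \cite{WW}, and their uniqueness is due to Luo, Peng and Wang \cite{LPW}. For local nonlinearities, normalized peak solutions were obtained by Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} and by Luo, Peng, Wei and Yan \cite{LPWY}. The latter paper introduced the following class of potentials, for which Guo, Luo, Wang and Yang \cite{GLWY} then studied \eqref{main}.

\medskip
\noindent\textbf{($P$).} \emph{$P$ is measurable and bounded below, and $|P(x)|\le Ce^{\alpha|x|}$ for some $\alpha>0$. It is of class $C^4$ near a closed $C^2$ surface $\Gamma$ with unit normal $\nu$, and for a constant $P_0$,}
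\[
P=P_0,\qquad \frac{\partial P}{\partial\nu}=0,\qquad \frac{\partial^2P}{\partial\nu^2}\neq0\qquad\text{on }\Gamma .
\]

Solutions $(u_a,\mu_a)$ of \eqref{main}, with $a\to+\infty$ possibly along a sequence, are called \emph{single-peak solutions concentrating at $b_0$} if $\mu_a<0$ and, for some points $x_a\to b_0$,
\begin{equation}\label{peak}
u_a=\frac{-\mu_a}{\sqrt a}\Big(U\big(\sqrt{-\mu_a}\,(x-x_a)\big)+\varpi_a\Big),\qquad
\int_{\R^3}\Big(\frac{|\nabla\varpi_a|^2}{|\mu_a|}+\varpi_a^2\Big)=o\big(|\mu_a|^{-\frac32}\big).
\end{equation}

Our aim is a short proof of the main result of \cite{GLWY}, which consists of the next three theorems. The first one locates the peak.

\begin{Thm}\label{thm-loc}
Assume $(P)$. If \eqref{main} has single-peak solutions concentrating at $b_0\in\Gamma$, then $b_0$ is a critical point of $(\Delta P)|_\Gamma$.
\end{Thm}

For the converse, choose Euclidean coordinates in which $b_0=0$, $\nu(b_0)=e_3$, and $e_1,e_2$ are principal directions. Near $0$, the surface is a graph $x_3=\gamma(s)$, where $s=(x_1,x_2)$ and $\gamma(s)=\frac12(\kappa_1s_1^2+\kappa_2s_2^2)+o(|s|^2)$. Let $h(s)=(\Delta P)(s,\gamma(s))$. By the chain rule,
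\begin{equation}\label{H}
\mathcal H(b_0):=D^2h(0)=\Big(\frac{\partial^2\Delta P(b_0)}{\partial x_l\,\partial x_j}\Big)_{1\le l,j\le2}
+\frac{\partial\Delta P(b_0)}{\partial\nu}\operatorname{diag}(\kappa_1,\kappa_2).
\end{equation}
Thus the matrix with a curvature term which appears in \cite{GLWY,LPWY} is the Hessian of $(\Delta P)|_\Gamma$.

\begin{Thm}\label{thm-ex}
Assume $(P)$, and let $b_0$ be a critical point of $(\Delta P)|_\Gamma$ with $\det\mathcal H(b_0)\ne0$. Then \eqref{main} has single-peak solutions $(u_a,\mu_a)$ concentrating at $b_0$, defined for all large $a$. They are positive, $u_a(x_a)\to+\infty$, and $u_a\to0$ uniformly outside each neighborhood of $b_0$.
\end{Thm}

\begin{Thm}\label{thm-un}
Assume $(P)$, and let $b_0\in\Gamma$ satisfy $\det\mathcal H(b_0)\neq0$. If $(u_a^{(i)},\mu_a^{(i)})$, $i=1,2$, are single-peak solutions of \eqref{main} concentrating at $b_0$, then $u_a^{(1)}=u_a^{(2)}$ and $\mu_a^{(1)}=\mu_a^{(2)}$ for all large $a$.
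\end{Thm}

\begin{Rem}\label{rem}
Let us compare the hypotheses with those of \cite{GLWY}.

(i) The lower bound on $P$ is implicit there: $P$ is a trapping potential, and the bound is used in the comparison arguments. We do not need the restriction $\alpha<2$.

(ii) The existence theorem there assumes that the matrix of second tangential derivatives of $\Delta P$ is non-singular. In its proof these derivatives are taken along $\Gamma$, so the matrix is $\mathcal H(b_0)$. If one reads it instead as the first summand in \eqref{H}, the statement is false; see Appendix~\ref{sb}. The uniqueness theorem there assumes non-singularity both with and without the curvature term, so Theorem~\ref{thm-un} contains it under either reading.

(iii) Concentration is defined there by the pointwise behavior stated in Theorem~\ref{thm-ex}. For solutions of the form \eqref{peak} this implies $x_a\to b_0$, since by \eqref{peak2} below a fixed amount of mass lies within distance $1/a$ of $x_a$.
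\end{Rem}

Local uniqueness of peak solutions is usually proved by counting degrees \cite{CNY,Gl} or by local Pohozaev identities \cite{CLL,DLY}. The second method is the one used for normalized solutions in \cite{GLWY,LPWY} and recently in \cite{HLLW}. In \cite{GLWY} it requires sharp expansions of $\mu_a$ and $x_a$, a blow-up analysis of $u_a^{(1)}-u_a^{(2)}$, and many estimates of nonlocal terms. Existence is proved by a separate construction.

We replace these steps by three observations. First, if we rescale by the known length $\e=a_*/a$ and keep the multiplier among the unknowns, then $\mu_a$ never has to be expanded. Second, the Lagrangian is a quartic polynomial, and the center of the peak enters it only through a translate of $U$. Hence the remainder in the reduced energy is quadratic in the error even after two differentiations, and no derivative of $P$ is needed to see this. Third, stretching the distance to $\Gamma$ by $\e^{-1}$ removes the difference between the normal and tangential rates of degeneracy. What is left is a small perturbation of a non-degenerate critical point in $\R^3$.

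The general tools are not new. The reduction goes back to Floer and Weinstein \cite{FW}, and we use the variational form of Ambrosetti, Badiale and Cingolani \cite{ABC}. The closest version is that of Ambrosetti, Malchiodi and Secchi \cite{AMS}, who obtain multiplicity near a critical manifold of the potential from a $C^1$ expansion. Uniqueness has been deduced from the reduced problem in other settings, for example for pinned vortices \cite{ST} and, through a $C^2$ expansion, for a biharmonic problem \cite{CCD}. The multiplier is also treated as an unknown in \cite{CZ}. The role of $(\Delta P)|_\Gamma$ is taken from \cite{LPWY,GLWY}, but we use no result of these two papers. Apart from textbook facts, we rely only on the properties of $U$ listed in Appendix~\ref{sa}.

In Section~\ref{s2} we rescale the problem and give two basic estimates. Section~\ref{s3} contains the reduction. We prove Theorem~\ref{thm-loc} in Section~\ref{s4}, and Theorems~\ref{thm-ex} and~\ref{thm-un} in Section~\ref{s5}. Appendix~\ref{sb} serves only to justify Remark~\ref{rem}(ii).

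Throughout, we assume $(P)$ and use the coordinates chosen above. Integrals are over $\R^3$, $|\cdot|_q$ is the $L^q$ norm, $B_r=B_r(0)$, and $\e$ is small. Constants $C$ do not depend on $\e$ or on the center of the peak.

\section{Some estimates for the rescaled problem}\label{s2}

Set $p=P-P_0$, $U_\xi=U(\cdot-\xi)$ and
\[
\e=\frac{a_*}{a},\qquad v(y)=\sqrt a\,\e^2u(\e y),\qquad \lambda=\e^2(P_0-\mu),\qquad V(y)=\e^2p(\e y).
\]
Then \eqref{main} becomes
\begin{equation}\label{res}
-\Delta v+(\lambda+V)v=\Phi[v^2]v,\qquad \int v^2=a_* .
\end{equation}
With $\sigma=\e\sqrt{-\mu_a}$ and $\xi=x_a/\e$, condition \eqref{peak} says that $\sigma^{-2}v(\xi+\cdot/\sigma)\to U$ in $H^1$. The left side has mass $a_*/\sigma$, so $\sigma\to1$. Hence the single-peak solutions concentrating at $0$ are exactly the solutions of \eqref{res} such that, for some $\xi=\xi_\e$,
\begin{equation}\label{peak2}
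\|v-U_\xi\|_{H^1}\to0,\qquad\lambda\to1,\qquad\e\xi\to0\qquad\text{as }\e\to0 .
\end{equation}

For $x=(s,x_3)$ near $0$, let $t=t(x)=x_3-\gamma(s)$. Since $p$ and $\nabla p$ vanish on $\Gamma$, Taylor's formula gives
\begin{equation}\label{m}
p(x)=t^2m(s,t),\qquad m(s,t)=\int_0^1(1-\vartheta)\,(\partial_3^2P)\big(s,\gamma(s)+\vartheta t\big)\,d\vartheta .
\end{equation}
By $(P)$, we have $m\in C^2$ and $m(0,0)\ne0$. Fix $r>0$ so that \eqref{m} holds and $P\in C^4$ on a neighborhood of $\overline{B}_{3r}$. From now on $\e\xi\in B_r$, and we put
\[
\eta=\e^2\big(t(\e\xi)^2+\e^2\big)\le C\e^2 .
\]

\begin{Lem}\label{lem-err}
We have $|V(\xi+y)|\le C\eta\,e^{|y|/3}$ for $y\in\R^3$, and $|V\,D^kU_\xi|_2\le C_k\eta$ for $k\ge0$.
\end{Lem}

\begin{proof}
If $|\e y|\le r$, then $|p(\e\xi+\e y)|\le C(t(\e\xi)^2+\e^2|y|^2)$ by \eqref{m}. If $|\e y|>r$, then $|p(\e\xi+\e y)|\le Ce^{\alpha\e|y|}\le C\e^2|y|^2e^{|y|/4}$. This gives the first bound, and the second follows from \eqref{decay}.
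\end{proof}

As $P$ is bounded below, $V\ge-\frac12$. Let $H_\e$ be the Hilbert space of all $v\in H^1$ with
\[
\|v\|_\e^2:=\int\big(|\nabla v|^2+(1+V)v^2\big)<\infty .
\]
Then $\|v\|_{H^1}^2\le2\|v\|_\e^2$, and $C_c^\infty$ is dense in $H_\e$ by cut-off and mollification. The solutions of \eqref{res} in $H_\e\times\R$ are the critical points of
\[
I(v,\lambda)=\frac12\int\big(|\nabla v|^2+Vv^2\big)-\frac14\int\Phi[v^2]v^2+\frac\lambda2\Big(\int v^2-a_*\Big).
\]
For $w=(\varphi,\ell,c)$ in the Hilbert space $H_\e\times\R\times\R^3$, define
\[
F(\xi,w)=I(U_\xi+\varphi,1+\ell)+c\cdot\int\varphi\,\nabla U_\xi .
\]
Here $c$ is a multiplier for the orthogonality condition $\int\varphi\nabla U_\xi=0$. Expanding and using \eqref{U}, we find $F=F_0+\frac12\int VU_\xi^2+G$, where $F_0$ is a constant and
\begin{equation}\label{G}
G(\xi,w)=\int VU_\xi\varphi+\frac12\langle A_\xi w,w\rangle
+\int\Big(\frac\ell2\varphi^2-\Phi[\varphi^2]U_\xi\varphi-\frac14\Phi[\varphi^2]\varphi^2\Big).
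\end{equation}
The bounded self-adjoint operator $A_\xi$ is given by
\begin{equation}\label{A}
\langle A_\xi w,w\rangle=\|\varphi\|_\e^2-\int\big(\Phi[U_\xi^2]\varphi^2+2\Phi[U_\xi\varphi]U_\xi\varphi\big)
+2\int(\ell U_\xi+c\cdot\nabla U_\xi)\varphi .
\end{equation}

\begin{Lem}\label{lem-inv}
The operator $A_\xi$ is invertible and $\|A_\xi^{-1}\|\le C$.
\end{Lem}

\begin{proof}
By self-adjointness it suffices to show $\|w\|\le C\|A_\xi w\|$. If this fails, there are $\e_n\to0$, $\xi_n$ and $w_n=(\varphi_n,\ell_n,c_n)$ with $\|w_n\|=1$ and $\|A_{\xi_n}w_n\|\to0$. Along a subsequence, $\varphi_n(\cdot+\xi_n)\rightharpoonup\varphi$ in $H^1$ and $(\ell_n,c_n)\to(\ell,c)$. By Lemma~\ref{lem-err}, $V(\cdot+\xi_n)\to0$ locally uniformly. Pairing $A_{\xi_n}w_n$ with $(g(\cdot-\xi_n),\ell',c')$, where $g\in C_c^\infty$ and $\ell',c'$ are arbitrary, we obtain
\[
L\varphi+\ell U+c\cdot\nabla U=0,\qquad\int\varphi U=0,\qquad\int\varphi\nabla U=0,
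\]
with $L$ as in \eqref{L}. Testing the equation with $\partial_jU$ gives $c=0$. Testing it with $2U+y\cdot\nabla U$ gives $\ell=0$, by \eqref{scal}. Then $\varphi=0$ by \eqref{ker}. Since the operator $N$ in \eqref{L} is compact, both integrals in \eqref{A} tend to $0$ for $w=w_n$. Hence $\|\varphi_n\|_{\e_n}\to0$, which contradicts $\|w_n\|=1$.
\end{proof}

\section{The finite dimensional reduction}\label{s3}

We first solve for $w$, and estimate two derivatives of its contribution to the energy.

\begin{Prop}\label{prop-red}
There is $\varrho>0$, independent of $\e$ and $\xi$, such that $\partial_wF(\xi,w)=0$ has exactly one solution $w(\xi)=(\varphi(\xi),\ell(\xi),c(\xi))$ with $\|w\|\le\varrho$. It is smooth in $\xi$, and $R(\xi):=G(\xi,w(\xi))$ satisfies
\begin{equation}\label{R}
\|w(\xi)\|\le C\eta,\qquad |DR(\xi)|+|D^2R(\xi)|\le C\eta^2 .
\end{equation}
\end{Prop}

\begin{proof}
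In \eqref{G} and \eqref{A}, $\xi$ occurs only through $U_\xi,\nabla U_\xi\in H^1$ and $VU_\xi\in L^2$. These depend smoothly on $\xi$, by Lemma~\ref{lem-err}, and a derivative in $\xi$ just replaces $U$ by one of its derivatives, up to sign. So $G$ is smooth. Its part linear in $w$ has coefficient $O(\eta)$, and the same is true of the $\xi$-derivatives of this part. All other terms are at least quadratic in $w$ and are controlled by \eqref{hardy}. Thus, for $\|w\|\le1$,
\begin{gather}
\|\partial_wG(\xi,0)\|\le C\eta,\qquad\|\partial_w^2G-A_\xi\|\le C\|w\|,\label{b1}\\
|\partial_\xi G|+|\partial_\xi^2G|\le C\big(\eta\|w\|+\|w\|^2\big),\qquad
\|\partial_\xi\partial_wG\|\le C\big(\eta+\|w\|\big).\label{b2}
\end{gather}
By \eqref{b1} and Lemma~\ref{lem-inv}, the map $w\mapsto w-A_\xi^{-1}\partial_wG(\xi,w)$ has derivative of norm at most $\frac12$ on a fixed ball $\|w\|\le\varrho$, and it moves $0$ by at most $C\eta$. It therefore has a unique fixed point $w(\xi)$ in this ball, and $\|w(\xi)\|\le C\eta$. Also $\|(\partial_w^2G)^{-1}\|\le C$ on the ball, so $w(\xi)$ is smooth by the implicit function theorem. Since $\partial_wG(\xi,w(\xi))=0$, we have
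\[
DR=\partial_\xi G,\qquad D^2R=\partial_\xi^2G-(\partial_\xi\partial_wG)^*(\partial_w^2G)^{-1}(\partial_\xi\partial_wG).
\]
Both are $O(\eta^2)$ by \eqref{b2}.
\end{proof}

For $z=\e\xi\in B_r$, we define the reduced energy by
\begin{equation}\label{K}
K_\e(z)=\frac{2}{a_*\e^2}\big(F(\xi,w(\xi))-F_0\big)
=\frac1{a_*}\int p(z+\e y)U^2(y)\,dy+\frac2{a_*\e^2}R\Big(\frac z\e\Big).
\end{equation}
Its critical points account for all single-peak solutions.

\begin{Prop}\label{prop-cor}
\textup{(i)} If $\nabla K_\e(\e\xi)=0$, then $(v,\lambda)=(U_\xi+\varphi(\xi),1+\ell(\xi))$ solves \eqref{res}.

\textup{(ii)} Any solutions of \eqref{res} satisfying \eqref{peak2} are of this form for small $\e$, with critical points $\e\xi$ of $K_\e$ which tend to $0$.
\end{Prop}

\begin{proof}
With $v=U_\xi+\varphi$ and $\lambda=1+\ell$, the equation $\partial_wF=0$ reads
\begin{equation}\label{sys}
\partial_vI(v,\lambda)=-c\cdot\nabla U_\xi,\qquad\int v^2=a_*,\qquad\int\varphi\nabla U_\xi=0 .
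\end{equation}
Therefore, at $w=w(\xi)$,
\[
\frac{a_*\e^3}2\,\partial_kK_\e(\e\xi)=\partial_{\xi_k}F
=\sum_{j=1}^3\Big(\int\partial_jU\,\partial_kU-\int\varphi\,\partial_j\partial_kU_\xi\Big)c_j .
\]
The matrix in parentheses is $\frac13|\nabla U|_2^2\,\mathrm{Id}+O(\e^2)$. So $\nabla K_\e(\e\xi)=0$ if and only if $c(\xi)=0$, and (i) follows.

To prove (ii), replace $\xi$ by a minimizer of $\xi'\mapsto|v-U_{\xi'}|_2$. A minimizer exists and is within $o(1)$ of $\xi$, because $|U_{\xi'}-U_\xi|_2$ is bounded away from $0$ whenever $|\xi'-\xi|$ is. Thus \eqref{peak2} still holds, and $\varphi=v-U_\xi$ satisfies $\int\varphi\nabla U_\xi=0$.

Next, test \eqref{res} with $\chi(\cdot/n)v$, where $\chi$ is a radially non-increasing cut-off, and let $n\to\infty$. Monotone convergence, applied to $(1+V)v^2$, gives $v\in H_\e$ and
\[
\int Vv^2=\int\big(\Phi[v^2]v^2-|\nabla v|^2-\lambda v^2\big).
\]
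The right side tends to $0$ by \eqref{peak2} and \eqref{U}. By Lemma~\ref{lem-err},
\[
\int V\varphi^2=\int Vv^2-\int VU_\xi\,(2v-U_\xi)\to0,
\]
so $\|\varphi\|_\e\to0$. Hence $w=(\varphi,\lambda-1,0)$ solves \eqref{sys} and has norm at most $\varrho$. By Proposition~\ref{prop-red}, $w=w(\xi)$. In particular $c(\xi)=0$, that is, $\nabla K_\e(\e\xi)=0$.
\end{proof}

\section{Locating the peak}\label{s4}

Let $\beta=\frac1{6a_*}\int|y|^2U^2>0$.

\begin{Lem}\label{lem-exp}
We have $K_\e=p+\e^2(\beta\Delta P+E_\e)$, where, uniformly for $z\in B_r$,
\begin{equation}\label{E}
|D^kE_\e(z)|\le o(1)+C\e^{-k}\big(t(z)^2+\e^2\big)^2,\qquad k=1,2 .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{R}, the last term of \eqref{K} contributes the last term of \eqref{E}. To treat the integral in \eqref{K}, write $p=p_1+p_2$ with $p_1\in C_c^4(\R^3)$ and $p_2=0$ in $B_{2r}$. For $g\in C_c^2(\R^3)$, Taylor's formula and the radial symmetry of $U$ give
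\[
\frac1{a_*}\int g(z+\e y)U^2(y)\,dy=g(z)+\beta\e^2\Delta g(z)+o(\e^2)
\]
uniformly in $z$. We apply this to $g=D^kp_1$. In the remaining integral $\int p_2(\e y)U^2(y-z/\e)\,dy$ we let the derivatives fall on $U^2$. The result is bounded by $C\e^{-k}\int_{|y|\ge r/\e}e^{\alpha\e|y|-|y|}\,dy$, which is exponentially small.
\end{proof}

Now we stretch the transverse variable by putting $t=\e\theta$. For $(s,\theta)$ in a small fixed closed ball $\mathcal B\subset\R^3$ centered at $0$, let
\[
f_\e(s,\theta)=\e^{-2}K_\e\big(s,\gamma(s)+\e\theta\big),\qquad
f_0(s,\theta)=\theta^2m(s,0)+\beta h(s).
\]

\begin{Prop}\label{prop-lim}
\textup{(i)} As $\e\to0$, $\nabla f_\e\to\nabla f_0$ in $C^1(\mathcal B)$.

\textup{(ii)} If $z_\e=(s_\e,\gamma(s_\e)+\e\theta_\e)$ are critical points of $K_\e$ and $z_\e\to0$, then $\theta_\e=O(\e)$. In particular, $(s_\e,\theta_\e)$ are critical points of $f_\e$ which tend to $0$.
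\end{Prop}

\begin{proof}
By \eqref{m} and Lemma~\ref{lem-exp},
\[
f_\e(s,\theta)=\theta^2m(s,\e\theta)+(\beta\Delta P+E_\e)\big(s,\gamma(s)+\e\theta\big).
\]
The functions $m$, $\Delta P$ and $\gamma$ are $C^2$. Where $|t|\le C\e$, \eqref{E} gives $|DE_\e|+|D^2E_\e|\le o(1)+C\e^2$. This proves (i).

Near $0$ we have $|\partial_3p|=|t|\,|2m+t\,\partial_tm|\ge|m(0,0)|\,|t|$. So $\partial_3K_\e(z_\e)=0$ and \eqref{E} imply, for $t=t(z_\e)$,
\[
|t|\le C\e^2+C\e(t^2+\e^2)^2\le C\e^2+C\e|t| .
\]
Hence $t=O(\e^2)$, which is (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-loc}}]
By Propositions~\ref{prop-cor}(ii) and~\ref{prop-lim}(ii), $f_\e$ has critical points tending to $0$. Proposition~\ref{prop-lim}(i) then gives $\nabla f_0(0)=0$, that is, $\nabla h(0)=0$.
\end{proof}

\section{Existence and local uniqueness of single-peak solutions}\label{s5}

Both remaining theorems follow from the next lemma.

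\begin{Lem}\label{lem-one}
Suppose that $\nabla h(0)=0$ and $\det\mathcal H(b_0)\ne0$. If $\mathcal B$ is small enough, then for all small $\e$ the function $f_\e$ has exactly one critical point $\zeta_\e$ in $\mathcal B$, and $\zeta_\e\to0$.
\end{Lem}

\begin{proof}
We have $\nabla f_0(0)=0$, and $M=D^2f_0(0)=\operatorname{diag}\big(\beta\mathcal H(b_0),2m(0,0)\big)$ is invertible. Choose $\mathcal B$ so that $\|\mathrm{Id}-M^{-1}D^2f_0\|\le\frac14$ on $\mathcal B$. By Proposition~\ref{prop-lim}(i), the map $\zeta\mapsto\zeta-M^{-1}\nabla f_\e(\zeta)$ is $\frac12$-Lipschitz on $\mathcal B$ and moves $0$ by $o(1)$. So it has a unique fixed point in $\mathcal B$, and this point tends to $0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-ex}}]
The point $\zeta_\e$ gives a critical point $x_a=\e\xi\to0$ of $K_\e$. By Proposition~\ref{prop-cor}(i) and \eqref{R}, we get a solution $(v,\lambda)$ of \eqref{res} for every small $\e$, and \eqref{peak2} holds. These are the required single-peak solutions.

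It remains to check the pointwise statements. The function $\tilde v=v(\cdot+\xi)$ tends to $U$ in $H^1$ and solves $-\Delta\tilde v+q\tilde v=0$, where $q=\lambda+V(\cdot+\xi)-\Phi[\tilde v^2]$. By \eqref{hardy}, $\Phi[\tilde v^2]\to\Phi[U^2]$ uniformly. As $V\ge-C\e^2$, we have $q\ge\frac14$ outside a fixed ball $B_{R_0}$. Also $q\to1-\Phi[U^2]$ locally uniformly, so interior $H^2$ estimates give $\tilde v\to U$ uniformly on $\overline B_{R_0}$. Thus
\[
0<\tilde v\le Ce^{-|y|/2}
\]
on $\overline B_{R_0}$. Since $(-\Delta+\frac14)e^{-|y|/2}\ge0$, the weak and strong maximum principles extend these inequalities to $\R^3$. In the original variables, $0<u_a\le Ca^{3/2}e^{-a|x-x_a|/(2a_*)}$ and $u_a(x_a)\ge a^{3/2}/C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-un}}]
By Theorem~\ref{thm-loc}, $\nabla h(0)=0$. By Proposition~\ref{prop-cor}(ii), the two rescaled solutions have the form $(U_{\xi_i}+\varphi(\xi_i),1+\ell(\xi_i))$, where $\e\xi_i\to0$ are critical points of $K_\e$. By Proposition~\ref{prop-lim}(ii), the corresponding critical points of $f_\e$ lie in $\mathcal B$ for small $\e$. Lemma~\ref{lem-one} gives $\xi_1=\xi_2$, so the two solutions coincide.
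\end{proof}

\appendix

\section{Known facts about the limit equation}\label{sa}

The Cauchy-Schwarz and Hardy inequalities give
\begin{equation}\label{hardy}
|\Phi[g_1g_2]|_\infty\le C|\nabla g_1|_2|g_2|_2,\qquad\text{hence}\qquad
\Big|\int\Phi[g_1g_2]g_3g_4\Big|\le C\prod_{i=1}^4\|g_i\|_{H^1}.
\end{equation}
The ground state $U$ is smooth and decays like $e^{-|y|}$ times a power of $|y|$; see \cite{Lieb,MVS}. With interior elliptic estimates, this yields
\begin{equation}\label{decay}
|D^kU(y)|\le C_ke^{-|y|/2},\qquad k\ge0 .
\end{equation}
The linearization of \eqref{U} at $U$ is the symmetric operator
\begin{equation}\label{L}
L=-\Delta+1-N,\qquad N\varphi=\Phi[U^2]\varphi+2\Phi[U\varphi]U .
\end{equation}
The function $\Phi[U^2]$ is bounded and vanishes at infinity, and $|\Phi[U\varphi]|_\infty\le C|e^{-|y|/4}\varphi|_2$ by \eqref{hardy} and \eqref{decay}. So $N:H^1\to L^2$ is compact by Rellich's theorem. The non-degeneracy theorem (\cite[Theorem~4]{Len}, \cite{WW}) states that
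\begin{equation}\label{ker}
\{\varphi\in H^1(\R^3):L\varphi=0\}=\operatorname{span}\{\partial_1U,\partial_2U,\partial_3U\}.
\end{equation}
Finally, $v=\sigma^2U(\sigma\,\cdot)$ solves $-\Delta v+\sigma^2v=\Phi[v^2]v$ and has mass $\sigma a_*$. Differentiating at $\sigma=1$, we get
\begin{equation}\label{scal}
L(2U+y\cdot\nabla U)=-2U,\qquad\int U\,(2U+y\cdot\nabla U)=\frac{a_*}2 .
\end{equation}

\section{An example on the non-degeneracy condition}\label{sb}

We show that in Theorem~\ref{thm-ex} the matrix $\mathcal H(b_0)$ cannot be replaced by the first summand in \eqref{H}. Let $\rho=|x+e_3|$, $\Gamma=\{\rho=1\}$ and $b_0=0$. Take a potential satisfying $(P)$ with
\[
P=(\rho-1)^2(2+x_1^3)\quad\text{near }\Gamma .
\]
Then $h(s)=4+2s_1^3$, so $\nabla h(0)=0$ and $\mathcal H(0)=0$. Since $\partial_\nu\Delta P(0)=8$ and $\kappa_1=\kappa_2=-1$, the first summand in \eqref{H} is the non-singular matrix $8\,\mathrm{Id}$.

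Suppose that single-peak solutions concentrate at $0$. By Propositions~\ref{prop-cor} and~\ref{prop-lim}, $K_\e$ has critical points $z\to0$ with $t(z)=O(\e^2)$, and there $\eta=O(\e^4)$. The rotation field $X=(1+x_3)\partial_1-x_1\partial_3$ commutes with convolution by radial functions. Splitting $p$ as in Lemma~\ref{lem-exp} and using \eqref{R} and \eqref{K}, we obtain
\[
0=XK_\e(z)=\frac1{a_*}\int_{|\e y|<r}(Xp)(z+\e y)U^2(y)\,dy+O(\e^5).
\]
Near $0$ we have $Xp=3(1+x_3)x_1^2(\rho-1)^2\ge0$. On the set where $1\le|y_1|\le2$, $y_1z_1\ge0$, $|y_2|\le1$ and $1\le y_3\le2$, we have $|z_1+\e y_1|\ge\e$ and $\rho(z+\e y)-1\ge\e/2$. So the integral is at least $\e^4/C$, a contradiction.

\end{document}
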